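\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\caa}{\ensuremath{(\underline{CA},\underline{A})}}
\newcommand{\zk}{\ensuremath{\mathcal{Z}_{K}}}
\newcommand{\rzk}{\ensuremath{\mathbb{R}\mathcal{Z}_{K}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title[Loop spaces via real moment-angle complexes]{Loop spaces of polyhedral products via real moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Stanton and Theriault that the loop space of a moment-angle complex is a product of spheres and loops on spheres when the underlying simplicial complex is an orientable surface, a $3$-sphere or a neighbourly odd dimensional sphere. The problem is transferred to the real moment-angle complex, where it is settled by the Hurewicz theorem and Poincar\'e duality.
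\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A polyhedral product is a union of product spaces, glued according to the faces of a simplicial complex. Let $K$ be a simplicial complex on $[m]=\{1,\ldots,m\}$, with every $i\in[m]$ a vertex, and let $A_1,\ldots,A_m$ be pointed $CW$-complexes with cones $CA_i$. The polyhedral products considered here are
\[
\caa^K=\bigcup_{\sigma\in K}\caa^\sigma\subseteq\prod_{i=1}^m CA_i,
\qquad\text{where}\quad
\caa^\sigma=\prod_{i\in\sigma}CA_i\times\prod_{i\notin\sigma}A_i.
\]
Taking every $A_i=S^1$ gives the \emph{moment-angle complex} $\zk$, and taking every $A_i=S^0$ gives the \emph{real moment-angle complex} $\rzk$.

Write $\cW$ for the spaces with the homotopy type of a finite type wedge of simply-connected spheres, and $\cP$ for the $H$-spaces with the homotopy type of a finite type product of spheres and loops on spheres. It is known that $\Omega\zk\in\cP$ for flag complexes~\cite{PT}, for their skeleta~\cite{St1}, and for $2$-dimensional complexes whose full subcomplexes have torsion free homology~\cite{St2}. Stanton and Theriault \cite[Theorems 1.1--1.3]{ST} proved the following three results for $\zk$, and the first of them in the generality stated. In each, $A_1,\ldots,A_m$ are any path-connected $CW$-complexes with $\Sigma A_i\in\cW$.

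\begin{theorem}
\label{thm:surface}
If $K$ triangulates a closed, connected, orientable surface, then $\Omega\caa^K\in\cP$. In particular, $\Omega\zk\in\cP$.
\end{theorem}

\begin{theorem}
\label{thm:S3}
If $K$ triangulates $S^3$, then $\Omega\caa^K\in\cP$. In particular, $\Omega\zk\in\cP$.
\end{theorem}

Call $K$ \emph{$n$-neighbourly} if all sets of at most $n+1$ vertices are faces.

\begin{theorem}
\label{thm:neighbourly}
If $n\geq 1$ and $K$ is an $n$-neighbourly triangulation of $S^{2n+1}$, then $\Omega\caa^K\in\cP$. In particular, $\Omega\zk\in\cP$.
\end{theorem}

The proofs in \cite{ST} develop a theory of removing maximal faces from pseudomanifolds. This is combined with the closure of $\cP$ under retracts and certain pushouts~\cite{St1}, the theorem on $2$-dimensional complexes~\cite{St2}, the suspension splitting of $\zk$~\cite{BBCG}, its desuspension by the fat wedge filtration~\cite{IK}, and a theorem on inert top cells~\cite{T}. Membrillo Solis and Theriault~\cite{MT} have since determined the homotopy type of $\zk$ in the neighbourly case, by an argument that builds on \cite{ST}.

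The proof given here uses none of these results, and relies only on classical homotopy theory. Its starting point is that the dimension of $\zk$ grows with $m$, while that of $\rzk$ is only $\dim K+1$. We show in Section~\ref{sec:transfer} that $\Omega\caa^K\in\cP$ as soon as all mod-$p$ homology classes of $\Sigma\Omega\rzk$ of positive degree are spherical. Sections~\ref{sec:surfaces} and~\ref{sec:spheres} check this condition. For example, if $K$ triangulates $S^3$ then the universal cover of $\rzk$ is a simply-connected $4$-manifold. The Hurewicz theorem applies if this manifold is non-compact, and a Wang sequence if it is compact.

Several of the ideas have appeared before. Stanton and Vylegzhanin~\cite{SV} transfer loop space decompositions from $\zk$ to $\caa^K$, and this is the closest earlier work. The splitting in Lemma~\ref{lem:split} and the device of varying one $A_i$ at a time should be credited to them; see also \cite{GT,PT,E}. They also detect membership of $\cP$ by the Hurewicz map of $\Sigma\Omega X$, following Anick. Poincar\'e duality in $\rzk$ is used in \cite[Theorem 6.6]{ST}, following \cite{GLdM}, to compute the homology of full subcomplexes. The contribution here is to begin the transfer at $S^0$ rather than $S^1$, allowing a fundamental group, so that the whole problem becomes one about the universal cover of $\rzk$.

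\section{Preliminary material}
\label{sec:prelim}

Spaces are well-pointed and have the homotopy type of $CW$-complexes. We use the following standard facts, none of which needs a connectivity hypothesis. The join $Y*Z$ is homotopy equivalent to $\Sigma Y\wedge Z$, and $\Sigma(Y\times Z)\simeq\Sigma Y\vee\Sigma Z\vee(\Sigma Y\wedge Z)$. The space $\Sigma Y$ retracts off $\Sigma\Omega\Sigma Y$. If a pointed map $X\to D$ with homotopy fibre $E$ has a pointed section, then $\Omega X\simeq\Omega D\times\Omega E$.
\medskip

\noindent
\textbf{Spaces with spherical homology}.
A class in $H_q(X;\Z/p)$ is \emph{spherical} if it lies in the image of the Hurewicz map $\pi_q(X)\to H_q(X;\Z/p)$. Let $\cS$ be the collection of path-connected spaces for which every such class is spherical, for all $q\geq1$ and all primes $p$. By choosing a basis, we see that $X\in\cS$ if and only if, for each $p$, there is a mod-$p$ homology isomorphism $\Sigma V\to X$ with $V$ a wedge of spheres of dimensions $\geq0$. No finite type condition is imposed, since we will need infinite covering spaces.

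\begin{lemma}
\label{lem:S}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cS$ is closed under wedges and retracts.
\item If $\Sigma Y,\Sigma Z\in\cS$, then $\Sigma Y\wedge Z\in\cS$ and $\Sigma(Y\times Z)\in\cS$.
\item If $X$ is path-connected and its universal cover is in $\cS$, then $\Sigma\Omega X\in\cS$.
\item If $X\in\cS$ is simply-connected and each $H_q(X;\Z)$ is finitely generated, then $X\in\cW$.
\item Let $X$ be simply-connected. Suppose that, for all primes $p$, $H_q(X;\Z/p)=0$ for $q>3$ and $H_3(X;\Z)\to H_3(X;\Z/p)$ is onto. Then $X\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the naturality of the Hurewicz map.

For (b), take mod-$p$ homology isomorphisms $\Sigma V\to\Sigma Y$ and $\Sigma V'\to\Sigma Z$ as above. By the K\"unneth theorem,
\[V\wedge\Sigma V'\longrightarrow V\wedge\Sigma Z\cong\Sigma V\wedge Z\longrightarrow\Sigma Y\wedge Z\]
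is a mod-$p$ homology isomorphism, so $\Sigma Y\wedge Z\in\cS$. The splitting of $\Sigma(Y\times Z)$ gives the second assertion.

For (c), let $\widetilde X$ be the universal cover and take a mod-$p$ homology isomorphism $\Sigma V\to\widetilde X$. The wedge $\Sigma V$ contains no circles, so both spaces are simply-connected. The comparison theorem~\cite{Z}, applied to the Serre spectral sequences of the path fibrations, shows that $\Omega\Sigma V\to\Omega\widetilde X$ is a mod-$p$ homology isomorphism. By the James splitting, $\Sigma\Omega\Sigma V\simeq\bigvee_{k\geq1}\Sigma V^{\wedge k}$ is a wedge of spheres. Hence $\Sigma\Omega\widetilde X\in\cS$. Since $\Omega X\simeq\pi_1(X)\times\Omega\widetilde X$ and $\Sigma\pi_1(X)$ is a wedge of circles, (b) gives $\Sigma\Omega X\in\cS$.

For (d), spherical classes lift to integral classes, so $H_*(X;\Z)$ has no $p$-torsion for any $p$ and is therefore free. For $q\geq1$, the cokernel $C$ of $\pi_q(X)\to H_q(X;\Z)$ is finitely generated and satisfies $C/pC=0$ for all $p$, so $C=0$. Representing a basis of $\widetilde H_*(X;\Z)$ by spheres gives a homotopy equivalence from a wedge of spheres, by Whitehead's theorem.

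For (e), the Hurewicz map of a simply-connected space is an isomorphism onto $H_2(X;\Z)$ and a surjection onto $H_3(X;\Z)$. Reduction mod $p$ is onto in degree $2$ as $H_1(X;\Z)=0$, and in degree $3$ by hypothesis.
\end{proof}

\noindent
\textbf{Real moment-angle complexes}.
Identify $CS^0$ with $[-1,1]$, based at $1$. Then $\rzk$ is the union of those faces of the cube $[-1,1]^m$ whose set of free coordinates belongs to $K$. A \emph{minimal missing face} of $K$ is a subset $I\notin K$ of $[m]$ all of whose proper subsets are in $K$. The following properties are well known; see \cite{BP,D}.

\begin{lemma}
\label{lem:real}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rzk$ is path-connected, and it is $n$-connected if $K$ is $n$-neighbourly.
\item If $I$ is a minimal missing face, then there is a map $\rzk\to S^{|I|-1}$ with a section.
\item If $K$ triangulates $S^{d-1}$, then $\rzk$ is a closed topological $d$-manifold.
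\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is $n$-neighbourly, as it always is for $n=0$, then $\rzk$ contains the $(n+1)$-skeleton of the cube. This gives (a). For (b), projection to the coordinates in $I$ maps $\rzk$ to the boundary of $[-1,1]^I$, and setting the other coordinates equal to $1$ gives a section. For (c), $\rzk$ is covered by the open stars of the vertices of the cube. Each is homeomorphic to $\{t\in[0,\infty)^m \mid \operatorname{supp}(t)\in K\}$, the open cone on~$|K|$, and hence to $\mathbb{R}^d$.
\end{proof}

\section{The effect on loop spaces of changing one pair}
\label{sec:transfer}

In this section the decomposition of $\Omega\caa^K$ is reduced to a statement about $\rzk$. Fix $v\in[m]$, and let $K\setminus v$ be the complex on $[m]\setminus\{v\}$ formed by the faces not containing $v$. Let $D=\caa^{K\setminus v}$, and let $L\subseteq D$ be the union of those products $\caa^\sigma\subseteq\prod_{i\neq v}CA_i$ for which $\sigma\in K\setminus v$ and $\sigma\cup\{v\}\in K$. Let $F$ be the homotopy fibre of the inclusion $L\to D$. The essential point is that $D$ and $F$ do not depend on $A_v$.

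\begin{lemma}
\label{lem:split}
For any pointed $CW$-complexes $A_1,\ldots,A_m$, connected or not, there is a homotopy equivalence
\[\Omega\caa^K\simeq\Omega D\times\Omega(\Sigma F\wedge A_v).\]
\end{lemma}

\begin{proof}
Sorting the faces of $K$ by whether they contain $v$ gives
\[\caa^K=(D\times A_v)\cup(L\times CA_v).\]
The projection to $D$ has the section $x\mapsto(x,*)$. Its homotopy fibre is obtained by pulling back the path fibration $PD\to D$. The part of $PD$ lying over $L$ is $F$, so this homotopy fibre is
\[(PD\times A_v)\cup_{F\times A_v}(F\times CA_v).\]
As $PD$ and $CA_v$ are contractible, this is the homotopy pushout of the projections $A_v\leftarrow F\times A_v\rightarrow F$, which is $F*A_v\simeq\Sigma F\wedge A_v$.
\end{proof}

\begin{theorem}
\label{thm:transfer}
Let $A_1,\ldots,A_m$ be path-connected $CW$-complexes with $\Sigma A_i\in\cW$. If $\Sigma\Omega\rzk\in\cS$, then $\Omega\caa^K\in\cP$.
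\end{theorem}

\begin{proof}
Let $X_v$ be the polyhedral product on $K$ formed from $A_1,\ldots,A_v,S^0,\ldots,S^0$, so that $X_0=\rzk$ and $X_m=\caa^K$. We show by induction that $\Sigma\Omega X_v\in\cS$, the case $v=0$ being the hypothesis. Lemma~\ref{lem:split} at the vertex $v$ gives
\[\Omega X_{v-1}\simeq\Omega D\times\Omega\Sigma F
\qquad\text{and}\qquad
\Omega X_v\simeq\Omega D\times\Omega(\Sigma F\wedge A_v),\]
with the same $D$ and $F$. By the first equivalence, $\Sigma\Omega D$ and $\Sigma F$ retract off $\Sigma\Omega X_{v-1}$, so both are in $\cS$. Then $\Sigma F\wedge A_v\in\cS$ by Lemma~\ref{lem:S}(b). This space is simply-connected because $A_v$ is path-connected, so $\Sigma\Omega(\Sigma F\wedge A_v)\in\cS$ by Lemma~\ref{lem:S}(c). The second equivalence and Lemma~\ref{lem:S}(b) now give $\Sigma\Omega X_v\in\cS$.

Next, apply Lemma~\ref{lem:split} to $X_m$ repeatedly, deleting one vertex at a time. This gives
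\[\Omega X_m\simeq\prod_{v=1}^m\Omega\Sigma Y_v,\]
where $Y_v$ is a smash product with $A_v$ and so is path-connected. In particular, the path-connected space $X_m$ is simply-connected. Its homology groups are finitely generated by the K\"unneth and Mayer--Vietoris theorems, and hence so are those of $\Omega X_m$ by the Serre spectral sequence. Each $\Sigma Y_v$ is simply-connected and retracts off $\Sigma\Omega X_m\in\cS$, so $\Sigma Y_v\in\cW$ by Lemma~\ref{lem:S}(a) and (d). The Hilton--Milnor theorem gives $\Omega\Sigma Y_v\in\cP$, and therefore $\Omega X_m\in\cP$.
\end{proof}

\section{Polyhedral products associated to surfaces}
\label{sec:surfaces}

For a surface, the hypothesis of Theorem~\ref{thm:transfer} comes down to orientability.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The cubical complex $\rzk$ has dimension $3$. Each of its squares lies in exactly two cubes, since each edge of $K$ lies in exactly two triangles. Orient $K$. If $(k,i,j)$ is a positively oriented triangle, orient the cube with these free coordinates and remaining coordinates $\epsilon_l=\pm1$ by $(\prod_{l\neq i,j,k}\epsilon_l)\,e_k\wedge e_i\wedge e_j$. Its face $x_k=\epsilon_k$ has outward normal $\epsilon_ke_k$, and so inherits the orientation $(\prod_{l\neq i,j}\epsilon_l)\,e_i\wedge e_j$. The other triangle containing $\{i,j\}$ is oriented as $(k',j,i)$. Thus the two cubes containing a square induce opposite orientations on it.

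Lift the cells and their orientations to the universal cover $N$ of $\rzk$. A cellular $3$-chain of $N$, with any coefficients, is a cycle precisely when cubes sharing a square have equal coefficients. So a mod-$p$ $3$-cycle lifts to an integral one, by choosing its coefficients in $\{0,\ldots,p-1\}$. Lemma~\ref{lem:S}(e) gives $N\in\cS$, Lemma~\ref{lem:S}(c) gives $\Sigma\Omega\rzk\in\cS$, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\section{Polyhedral products associated to odd dimensional spheres}
\label{sec:spheres}

We now turn to the cases in which $\rzk$ is an even dimensional manifold.
\medskip

\noindent
\textbf{Neighbourly triangulations}.
The loop spaces of highly connected manifolds have been decomposed in \cite{BT,BB}. We need less than is proved there, and as in~\cite{T} we have a retraction onto a sphere available, which allows a short direct argument.

\begin{proposition}
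\label{prop:closed}
Let $M$ be an $n$-connected closed $(2n+2)$-manifold with $n\geq1$. If there is a map $r\colon M\to S^k$ with a section, where $k\geq2$, then $\Sigma\Omega M\in\cS$.
\end{proposition}

\begin{proof}
Replace $r$ by a fibration, with fibre $i\colon E\to M$. The section implies that $E$ is $n$-connected and $\Omega M\simeq\Omega S^k\times\Omega E$. By Lemma~\ref{lem:S}(b) and (c), it is enough to prove that $E\in\cS$. Fix a prime $p$ and take coefficients in $\Z/p$.

We claim that $i_*\colon H_q(E)\to H_q(M)$ is zero for $q>n+1$. By Poincar\'e duality, the target vanishes unless $q=2n+2$. If $\iota$ generates $H^k(S^k)$ then $r^*\iota\neq0$, so duality also shows that $H^{2n+2}(M)$ is spanned by a product $r^*\iota\cup y$. As $i^*r^*\iota=0$, the map $i^*$ is zero in degree $2n+2$, and hence so is $i_*$.

Trivialising the pullback of $r$ along $D^k\to S^k$ gives a map of pairs
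\[(D^k\times E,\,S^{k-1}\times E)\longrightarrow(M,E)\]
which induces an isomorphism in homology. Let $\mu\colon S^{k-1}\times E\to E$ be its restriction. The exact sequence of $(M,E)$ becomes the Wang sequence \cite[Chapter VII]{W}
\[H_{q-k+1}(E)\stackrel{\theta}{\longrightarrow}H_q(E)\stackrel{i_*}{\longrightarrow}H_q(M),
\qquad\theta(x)=\mu_*([S^{k-1}]\times x).\]
The restriction of $\mu$ to $S^{k-1}\times *$ represents the image of a generator under the connecting map $\pi_k(S^k)\to\pi_{k-1}(E)$. It is null homotopic because $r$ has a section.

We show by induction on $q\geq1$ that all classes in $H_q(E)$ are spherical. For $q\leq n+1$ this is the Hurewicz theorem. For $q>n+1$, the claim shows that every class has the form $\theta(x)$, where $x$ has degree $j=q-k+1<q$. If $j\leq0$ then $\theta(x)=0$. Otherwise, by induction, $x$ is represented by a map $f\colon S^j\to E$, and $\theta(x)$ is the image of the fundamental class under
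\[\mu\circ(1\times f)\colon S^{k-1}\times S^j\longrightarrow E.\]
This map is null homotopic on $S^{k-1}\times *$, so up to homotopy it factors through $(S^{k-1}\times S^j)/(S^{k-1}\times *)\simeq S^j\vee S^q$. Hence $\theta(x)$ is spherical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neighbourly}]
As $K$ is not a simplex it has a minimal missing face $I$, and $|I|\geq n+2\geq3$. By Lemma~\ref{lem:real}, $\rzk$ satisfies the hypotheses of Proposition~\ref{prop:closed} with $k=|I|-1$. So $\Sigma\Omega\rzk\in\cS$, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\noindent
\textbf{Arbitrary triangulations of $S^3$}.
It remains to allow missing edges.

\begin{proof}[Proof of Theorem~\ref{thm:S3}]
If $K$ is $1$-neighbourly, use Theorem~\ref{thm:neighbourly}. Otherwise $K$ has a minimal missing face with two vertices. By Lemma~\ref{lem:real}, $\rzk$ is then a closed $4$-manifold that retracts onto $S^1$. Its fundamental group is infinite, so its universal cover $N$ is a non-compact, simply-connected $4$-manifold. In particular, $H_q(N;\Z/p)=0$ for $q>3$.

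For $R=\Z$ or $\Z/p$, Poincar\'e duality \cite[Theorem 3.35]{H} gives an isomorphism
\[H_3(N;R)\cong H^1_c(N;R)=\varinjlim_{C\text{ compact}}H^1(N,N\setminus C;R),\]
compatible with reduction mod $p$. Since $H^1(N;R)=0$, every class in $H^1(N,N\setminus C;R)$ is the coboundary of a class in $H^0(N\setminus C;R)$, that is, of an $R$-valued function on the components of $N\setminus C$. Any $\Z/p$-valued function lifts to an integer valued one, so $H_3(N;\Z)\to H_3(N;\Z/p)$ is onto. Lemma~\ref{lem:S}(e) gives $N\in\cS$, Lemma~\ref{lem:S}(c) gives $\Sigma\Omega\rzk\in\cS$, and Theorem~\ref{thm:transfer} applies.
\end{proof}

We close with two further consequences of the method, neither of which is used above.

\begin{remark}
Suppose that $K$ is only a generalised homology $(d-1)$-sphere: the link of each face $\sigma$, including $\sigma=\emptyset$, has the integral homology of $S^{d-1-|\sigma|}$. The proof of Lemma~\ref{lem:real}(c) shows that $\rzk$ is a polyhedral homology $d$-manifold. Its universal cover therefore satisfies Poincar\'e duality \cite[Section V.9]{Br}, which is the only property of manifolds used in this section. So Theorems~\ref{thm:S3} and~\ref{thm:neighbourly} hold for generalised homology spheres. For these two theorems, this answers the question in \cite[Remark 6.8]{ST}.
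\end{remark}

\begin{remark}
Let $K$ be a pseudomanifold of dimension $d\in\{2,3\}$ that is not $1$-neighbourly. If $d=3$, assume that its $1$-neighbourly full subcomplexes $K_I$ have torsion free homology. The conclusion $\Omega\caa^K\in\cP$ of \cite[Theorem 5.3]{ST} can be recovered as follows. By Davis's formula \cite[Sections 1.2 and 8.1]{D}, for $q\geq1$ the group $H_q(N;\Z)$ of the universal cover $N$ of $\rzk$ is a direct sum of groups $\widetilde H_{q-1}(K_I;\Z)$ with $K_I$ a $1$-neighbourly full subcomplex. Each such $K_I$ is a proper subcomplex of a pseudomanifold, so it has no nonzero $d$-cycles with any coefficients. For $d=2$ this forces its homology to be torsion free. In either case $H_*(N;\Z)$ is torsion free and vanishes above degree $3$, so Lemma~\ref{lem:S}(e) and (c) verify the hypothesis of Theorem~\ref{thm:transfer}.
\end{remark}

\end{document}
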